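\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\Zn}{{\mathbb{Z}^n}}
\newcommand{\Nz}{\mathbb{N}_0}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\PPlog}{\mathcal{P}^{\log}}
\newcommand{\PPll}{\mathcal{P}^{\log\log}}
\newcommand{\px}{{p(\cdot)}}
\newcommand{\qx}{{q(\cdot)}}
\newcommand{\W}{\mathcal{W}^{\alpha}_{\alpha_1,\alpha_2}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\A}{A^{\w}_{\px,\qx}}
\newcommand{\B}{B^{\w}_{\px,\qx}}
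\newcommand{\F}{F^{\w}_{\px,\qx}}
\newcommand{\As}{A^{s(\cdot)}_{\px,\qx}}
\newcommand{\as}{a^{\w}_{\px,\qx}}
\newcommand{\nm}[2]{\|#1\,|\,#2\|}
\newcommand{\Nm}[2]{\Big\|#1\,\Big|\,#2\Big\|}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Sharp atomic and molecular decompositions]{Atomic and molecular decompositions in variable exponent $2$-microlocal spaces under sharp conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove atomic and molecular decompositions for $2$-microlocal Besov and Triebel--Lizorkin spaces with variable integrability under much weaker hypotheses than were known. In the Triebel--Lizorkin scale the exponent $q$ can be any measurable function bounded away from zero. In the Besov scale it suffices that $1/q$ be $\log\log$-H\"older continuous, and no weaker modulus of continuity suffices. Our moment and decay conditions involve no $\log$-H\"older constants. For spaces of variable smoothness we determine exactly which atoms can be used, and also which molecules, apart from at most one value of the decay parameter.
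\end{abstract}

\maketitle

\section{Introduction}

This paper is about the synthesis of elements of the spaces $\B$ and $\F$ from atoms and molecules with $K$ derivatives, $L$ vanishing moments and decay of order $M$. Its starting point is the main theorem of Almeida and Caetano \cite[Theorem~4.9]{AC}. There $\w\in\W$, both $1/p$ and $1/q$ are globally $\log$-H\"older continuous, $p$ and $q$ are bounded in the $F$ case, and
\begin{equation}\label{old}
\begin{gathered}
K>\alpha_2,\qquad L>\sigma-\alpha_1+c,\\
M>L+2n+2\alpha+\max\{1,2c_{\log}(1/p)\}\,\sigma+c .
\end{gathered}
\end{equation}
In the $B$ case $\sigma=n/\min\{1,p^-\}-n$ and $c=c_{\log}(1/q)$. In the $F$ case $\sigma=n/\min\{1,p^-,q^-\}-n$ and $c=0$.

For constant exponents such results go back to Frazier and Jawerth \cite{FJ85,FJ90}. Triebel--Lizorkin spaces with all exponents variable were introduced by Diening, H\"ast\"o and Roudenko \cite{DHR}, whose moment conditions already depend on the local values of the exponents. The Besov counterpart is due to Almeida and H\"ast\"o \cite{AH}. Decompositions were then obtained in \cite{Kem,Dri,AC}, and there are versions for non-smooth atoms \cite{GK}, Morrey type scales \cite{YZY,CK} and matrix weights \cite{YYZ}. As far as we know, all this work assumes $\log$-H\"older continuity of $1/q$, which enters through the convolution inequalities of \cite{DHR,AH,KV}.

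Our first result is that this assumption is not the right one in either scale. For $\F$ \emph{no regularity of $q$ is needed}, and $q$ may be unbounded or infinite. The reason is a convolution inequality for step functions (Theorem~\ref{thm:convF}), which we derive from an entropy estimate for dyadic martingales. For $\B$ a local $\log\log$-H\"older condition on $1/q$ is enough, and this modulus is optimal (Theorems~\ref{thm:convB} and~\ref{thm:loglog}).

Under these hypotheses we prove a synthesis theorem (Theorem~\ref{thm:main}) which, in particular, replaces \eqref{old} by
\begin{equation}\label{new}
K>\alpha_2,\qquad L>\sigma-\alpha_1,\qquad M>n+\sigma+\max\{\alpha,-\alpha_1\}.
\end{equation}

For the weights $w_j=2^{js(\cdot)}$ the theorem gives more, and its conditions turn out to be necessary for each individual triple $(s,p,q)$, endpoints included (Theorem~\ref{thm:sharp}). The one exception is a single value of $M$, which can only matter when $s$ is not constant. We do not settle that value in general, but we show that both answers occur there. The necessity includes the range $q<\min\{1,p\}$. In this range the sharpness of the related almost diagonal conditions was left open in \cite{BHYY} and is still listed as open in \cite{BCHYY}, even for constant exponents; Remark~\ref{rem:ad} answers that question too.

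Sections~\ref{sec:prelim} and~\ref{sec:spaces} contain the background and the new tools. The decompositions are stated in Section~\ref{sec:decomp} and their sharpness is discussed in Section~\ref{sec:sharp}. The longer proofs are collected in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We write $f\lesssim g$ if $f\le cg$ with an inessential constant $c$, and $f\approx g$ if also $g\lesssim f$. For $j\in\Nz$ and $m\in\Zn$, $Q_{jm}$ is the closed cube with centre $x_{jm}=2^{-j}m$ and side $2^{-j}$, and $\chi_{jm}$ is its characteristic function. Cubes have sides parallel to the axes, and $dQ$ is the concentric dilate of $Q$. The Fourier transform is normalized by $\widehat{f*g}=\hat f\hat g$, and $e_1=(1,0,\dots,0)$.

\subsection{Variable exponents}
The class $\PP$ consists of the measurable $p:\Rn\to(0,\infty]$ with $p^->0$; here $p^-$ and $p^+$ denote the essential infimum and supremum. Put $\varrho_\px(f)=\int|f(x)|^{p(x)}dx$, where $t^\infty$ means $0$ for $t\le1$ and $\infty$ for $t>1$, and
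$\nm{f}{L_\px}=\inf\{\mu>0:\varrho_\px(f/\mu)\le1\}$.

A real function $g$ belongs to $C^{\log}_{\rm loc}$ if $|g(x)-g(y)|\le c_{\log}(g)/\log(e+1/|x-y|)$ for all $x,y$. Such a function is bounded. We write $p\in\PPlog$ if $p\in\PP$, $1/p\in C^{\log}_{\rm loc}$ and $|1/p(x)-1/p_\infty|\lesssim1/\log(e+|x|)$ for some $p_\infty$. We write $q\in\PPll$ if $q\in\PP$ and
\[
\Big|\frac1{q(x)}-\frac1{q(y)}\Big|\lesssim\frac{1}{\log\log(e^e+1/|x-y|)},\qquad x,y\in\Rn .
\]
This class imposes no limit at infinity, and it contains $\PPlog$.

For $p\in\PPlog$ we use the following facts from \cite{DHHR}. First,
\begin{equation}\label{cube}
\nm{\chi_Q}{L_\px}\approx|Q|^{1/p(x)}\qquad\text{for cubes with }|Q|\le1\text{ and }x\in Q
\end{equation}
(Corollary~4.5.9). If $p^-\ge1$, then $\nm f{L_\px}\approx\sup\int|fh|$, the supremum being over the unit ball of $L_{p'(\cdot)}$ (Corollary~3.2.14), and convolution with a radially decreasing $\phi\in L_1$ has norm $\lesssim\nm\phi{L_1}$ on $L_\px$ (Lemma~4.6.3). If $p^->1$, the Hardy--Littlewood maximal operator $\mathcal M$, taken over cubes, is bounded on $L_\px$ (Theorem~4.3.8).

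We also need H\"ast\"o's local-to-global principle \cite{Has}. We include the short argument in order to cover all our exponents.

\begin{lemma}\label{lem:ltg}
If $p\in\PPlog$, then $\nm f{L_\px}\approx\nm{(\nm{f\chi_{0u}}{L_\px})_{u\in\Zn}}{\ell_{p_\infty}}$.
\end{lemma}

\begin{proof}
Let $\tau_u=(1+|u|)^{-n-1}$. If $\tau_u\le t\le2$, then $t^{1/p(x)}\approx t^{1/p_\infty}$ on $Q_{0u}$. Also $\varrho_\px(t^{-1/\px}h)=\varrho_\px(h)/t$. If $\varrho_\px(f)\le1$, the choice $t_u=\tau_u+\varrho_\px(f\chi_{0u})$ gives $\nm{f\chi_{0u}}{L_\px}\lesssim t_u^{1/p_\infty}$. If the right-hand side in the lemma is at most $1$, the choice $t_u=\tau_u+\nm{f\chi_{0u}}{L_\px}^{p_\infty}$ gives $\varrho_\px(cf\chi_{0u})\le t_u$ for some $c>0$. In both cases $\sum_ut_u\lesssim1$, and the claim follows.
\end{proof}

\subsection{Mixed sequence spaces}
For $p,q\in\PP$ and sequences $(f_j)_{j\in\Nz}$, the quasi-norm of $L_\px(\ell_\qx)$ is the $L_\px$ quasi-norm of $x\mapsto\nm{(f_j(x))}{\ell_{q(x)}}$. That of $\ell_\qx(L_\px)$ is $\inf\{\mu>0:\varrho((f_j/\mu))\le1\}$, where
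\[
\varrho((f_j))=\sum_j\inf\{t>0:\varrho_\px(t^{-1/\qx}f_j)\le1\}.
\]
We let $X=X_{p,q}$ be the first space in the ``$F$ case'' and the second in the ``$B$ case''.

Both are quasi-normed lattices, and for constant $q$ the second is the iterated space $\ell_q(L_\px)$; see \cite{AH} and \cite[Section~2]{AC}. The quasi-norm is unchanged by a shift of the index and does not increase when $q$ increases. It depends only on the values of $p,q$ where some $f_j$ is non-zero, and $\nm{(|f_j|^r)}{X_{p/r,q/r}}=\nm{(f_j)}{X_{p,q}}^r$ for $r>0$. With $r_0=\min\{1,p^-,q^-\}$,
\begin{equation}\label{squeeze}
\sup_j\nm{f_j}{L_\px}\le\nm{(f_j)}X\lesssim\Big(\sum_j\nm{f_j}{L_\px}^{r_0}\Big)^{1/r_0}.
\end{equation}
Moreover, for all $p,q\in\PP$ and $\delta>0$,
\begin{equation}\label{hardy}
\Nm{\Big(\sum_\nu2^{-|j-\nu|\delta}|f_\nu|\Big)_j}{X}\lesssim\nm{(f_j)}X
\end{equation}
by \cite[Lemma~9]{KV} and \cite[Lemma~3.4]{AC1}.

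\subsection{Convolution inequalities}
Let $\eta_{j,R}(x)=2^{jn}(1+2^j|x|)^{-R}$. We call $(f_j)$ a \emph{step sequence} if $f_j=\sum_mc_{jm}\chi_{jm}$ with $c_{jm}\ge0$. A weight $v>0$ is in $A_1$ if $\mathcal Mv\le[v]\,v$ a.e.\ for some constant $[v]$.

\begin{theorem}\label{thm:convF}
Let $R>n$, let $q:\Rn\to[1,\infty]$ be measurable, and let $(f_j)$ be a step sequence.
\begin{enumerate}
\item[(i)] There is $c=c(n,R)$ such that, for every $v\in A_1$,
\[
\int\nm{(\eta_{j,R}*f_j(x))}{\ell_{q(x)}}\,v(x)\,dx\le c\,[v]\int\nm{(f_j(x))}{\ell_{q(x)}}\,v(x)\,dx .
\]
\item[(ii)] If $p\in\PPlog$ and $1\le p^-\le p^+<\infty$, then
\[
\nm{(\eta_{j,R}*f_j)}{L_\px(\ell_\qx)}\lesssim\nm{(f_j)}{L_\px(\ell_\qx)} .
\]
\end{enumerate}
\end{theorem}

The proof is in Subsection~\ref{ss:convF}. The restriction to step sequences is essential in (i). Indeed, take $v=1$, let $q=1$ on $E=\{\sin(2^Nx_1)>0\}$ and $q=\infty$ elsewhere, and let $f_j=\chi_{[0,1]^n\setminus E}$ for $j\le N$ and $f_j=0$ otherwise. The integral on the left is $\gtrsim N$, and the one on the right is at most $1$.

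The next result was known for $q\in\PPlog$ and $R>n+c_{\log}(1/q)$; see \cite[Lemma~4.7]{AH} and \cite[Lemma~10]{KV}. We follow the argument of \cite{AH}, with $(j+1)^{-2}$ in place of the correction term $2^{-j}$.

\begin{theorem}\label{thm:convB}
Let $R>n$, $p\in\PPlog$ with $p^-\ge1$, and $q\in\PPll$. For all sequences of measurable $f_j\ge0$,
\[
\nm{(\eta_{j,R}*f_j)}{\ell_\qx(L_\px)}\lesssim\nm{(f_j)}{\ell_\qx(L_\px)} .
\]
\end{theorem}

\begin{proof}
Assume $\varrho((f_j))\le1$. Adding $(j+1)^{-2}$ to the $j$-th term of this sum, we get $t_j\in[(j+1)^{-2},2]$ with $\sum t_j\le3$ and $\nm{t_j^{-1/\qx}f_j}{L_\px}\le1$. Fix $0<\ve<R-n$. We claim that
\[
t_j^{1/q(y)-1/q(x)}\lesssim(j+1)^{2|1/q(x)-1/q(y)|}\lesssim(1+2^j|x-y|)^\ve .
\]
If $|x-y|\le2^{-j/2}$, the middle term is bounded because $q\in\PPll$. Otherwise it is at most $(j+1)^{2/q^-}\lesssim2^{j\ve/2}$. This proves the claim.

Hence $t_j^{-1/\qx}\,\eta_{j,R}*f_j\lesssim\eta_{j,R-\ve}*(t_j^{-1/\qx}f_j)$, which is bounded in $L_\px$ uniformly in $j$. Thus $\varrho((c\,\eta_{j,R}*f_j))\le3$ for some $c>0$. Dividing $c$ by $3^{1/q^-}$ makes this sum at most $1$.
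\end{proof}

\section{$2$-microlocal spaces with variable integrability}\label{sec:spaces}

Let $\alpha\ge0$ and $\alpha_1\le\alpha_2$. A sequence $\w=(w_j)_{j\in\Nz}$ of positive measurable functions belongs to $\W$ if
\[
w_j(x)\lesssim w_j(y)(1+2^j|x-y|)^\alpha\qquad\text{and}\qquad2^{\alpha_1}w_j\le w_{j+1}\le2^{\alpha_2}w_j .
\]
Fix $\varphi_0,\varphi\in\cS$ with $\hat\varphi_0$ supported in $\{|\xi|\le2\}$ and $\hat\varphi$ supported in $\{\frac12\le|\xi|\le2\}$, these transforms having no zeros on $\{|\xi|\le\frac53\}$ and $\{\frac35\le|\xi|\le\frac53\}$, respectively. Put $\varphi_j=2^{jn}\varphi(2^j\cdot)$ for $j\ge1$. Such a system is called \emph{admissible}.

\begin{definition}
For $A\in\{B,F\}$, the space $\A$ consists of all $f\in\cS'$ for which $\nm f\A:=\nm{(w_j\,\varphi_j*f)}X$ is finite.
\end{definition}

Except in Theorem~\ref{thm:loglog}, we always assume that $\w\in\W$ and
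\begin{equation}\label{standing}
p\in\PPlog,\qquad
\begin{cases}q\in\PPll&\text{in the $B$ case},\\ q\in\PP\text{ and }p^+<\infty&\text{in the $F$ case}.\end{cases}
\end{equation}
The Peetre maximal function estimate remains true in this generality. Its usual proof convolves functions which are not step functions, so a different one is given in Subsection~\ref{ss:peetre}.

\begin{proposition}\label{pro:peetre}
Let $\hat\psi_0\in C_c^\infty(\Rn)$, $\hat\psi\in C_c^\infty(\Rn\setminus\{0\})$ and $\psi_j=2^{jn}\psi(2^j\cdot)$ for $j\ge1$. If $\tau>\alpha+n/r_0$, then
\[
\Nm{\Big(w_j\sup_{y\in\Rn}\frac{|\psi_j*f(y)|}{(1+2^j|\cdot-y|)^\tau}\Big)_j}{X}\lesssim\nm f\A,\qquad f\in\A .
\]
In particular, up to equivalent quasi-norms, $\A$ does not depend on the admissible system.
\end{proposition}

\section{Atomic and molecular decompositions}\label{sec:decomp}

\begin{definition}
Let $K,L\in\Nz$, $d>1$ and $M>0$. A function $a_{jm}\in C^K$ is a \emph{$(K,L,d)$-atom} for $Q_{jm}$ if it is supported in $dQ_{jm}$, $|D^\gamma a_{jm}|\le2^{j|\gamma|}$ for $|\gamma|\le K$, and $\int x^\gamma a_{jm}=0$ for $|\gamma|<L$. It is a \emph{$(K,L,M)$-molecule} for $Q_{jm}$ if
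\[
|D^\gamma a_{jm}(x)|\le2^{j|\gamma|}(1+2^j|x-x_{jm}|)^{-M},\qquad|\gamma|\le K,
\]
and $\int x^\gamma a_{jm}=0$ for $|\gamma|<\min\{L,M-n\}$. For $j=0$ no moment conditions are imposed.
\end{definition}

Thus we only prescribe those moments whose existence is guaranteed by the decay. For $M>L+n-1$ this is the definition in \cite{AC}. For every $M$, atoms are fixed multiples of molecules. The sequence space $\as$, with $a\in\{b,f\}$, is given by
\[
\nm\lambda\as=\Nm{\Big(\sum_m|\lambda_{jm}|\,w_j(x_{jm})\chi_{jm}\Big)_j}{X}.
\]

Put
\[
J_B(x)=\frac n{\min\{1,p(x)\}},\quad J_F(x)=\frac n{\min\{1,p(x),q(x)\}},\quad J_\infty=\frac n{\min\{1,p_\infty\}} .
\]
Fix a bounded uniformly continuous function $J$ with $J\ge J_A$ a.e.; the constant $n+\sigma$ is one possible choice. Note that $J\ge J_B$ everywhere. For $\ve>0$ let
\begin{equation}\label{Omega}
\Omega^\ve_j(x,y)=\frac{\chi_{\{|x-y|\le1\}}}{(1+2^j|x-y|)^{J(y)+\ve}}+\frac{2^{-j\ve}\,2^{-jJ_B(y)}}{(1+|x-y|)^{J_\infty+\ve}} .
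\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{standing} and let $K,L\in\Nz$, $M>n$. Suppose that for some $\ve>0$, uniformly in $x,y\in\Rn$ and $0\le j\le\nu$,
\begin{align}
w_\nu(x)&\lesssim2^{(\nu-j)(K-\ve)}\,w_j(x),\label{H1}\\
w_j(x)&\lesssim2^{(\nu-j)(\min\{L+n,M\}-J(x)-\ve)}\,w_\nu(x),\label{H2}\\
w_j(x)&\lesssim(1+2^j|x-y|)^M\,\Omega_j^\ve(x,y)\,w_j(y).\label{H3}
\end{align}
Then, for every $\lambda\in\as$ and all $(K,L,M)$-molecules $a_{jm}$, the series $\sum_{j,m}\lambda_{jm}a_{jm}$ converges unconditionally in $\cS'$ and
\begin{equation}\label{synth}
\Nm{\sum_{j,m}\lambda_{jm}a_{jm}}{\A}\lesssim\nm\lambda\as .
\end{equation}
\end{theorem}

The proof is given in Subsection~\ref{ss:main}.

\begin{corollary}\label{cor:class}
Assume \eqref{standing}. The conclusion of Theorem~\ref{thm:main} holds for molecules if \eqref{new} holds, and for $(K,L,d)$-atoms if $K>\alpha_2$ and $L>\sigma-\alpha_1$.
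\end{corollary}

\begin{proof}
Take $J=n+\sigma$ and $\ve$ small. Then \eqref{H1} and \eqref{H2} follow from the definition of $\W$. So does \eqref{H3}, because $M-\alpha\ge J+\ve$ and $(1+2^j|x-y|)^{-J-\ve}\lesssim\Omega_j^\ve(x,y)$. For atoms, take $M$ large.
\end{proof}

Observe that \eqref{old} implies \eqref{new}, and that the bound on $M$ no longer grows with $L$.

\begin{corollary}[atomic and molecular decomposition]\label{cor:char}
Under the hypotheses of Theorem~\ref{thm:main}, $f\in\cS'$ belongs to $\A$ if and only if $f=\sum_{j,m}\lambda_{jm}a_{jm}$ in $\cS'$ with $\lambda\in\as$ and $(K,L,M)$-molecules $a_{jm}$. The infimum of $\nm\lambda\as$ over these representations is equivalent to $\nm f\A$. The same holds with $(K,L,d)$-atoms, for any $d>1$.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:main}. For the other we use the construction in \cite[Subsection~7.3, Step~1]{AC}, which involves no function space. Given $K,L,d$, it provides $C>0$ and $\psi_0,\psi$ as in Proposition~\ref{pro:peetre} such that every $f\in\cS'$ equals $\sum_j\sum_m\lambda_{jm}a_{jm}$ with $(K,L,d)$-atoms $a_{jm}$ and $\lambda_{jm}=C\sup_{Q_{jm}}|\psi_j*f|$. Here the inner sum is locally finite and the outer one converges in $\cS'$. Proposition~\ref{pro:peetre} gives $\nm\lambda\as\lesssim\nm f\A$.
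\end{proof}

\section{On the sharpness of the conditions}\label{sec:sharp}

Let $s\in C^{\log}_{\rm loc}$ and $w_j=2^{js(\cdot)}$. These weights are in a class $\W$, and we write $\As$ for the resulting spaces. We say that \emph{synthesis holds} for a class of atoms or molecules if \eqref{synth} holds uniformly for all its members and all finitely supported $\lambda$. Put
\begin{gather*}
L_0=\esssup(J_A-s)-n,\\
M_0=\esssup\big(J_A+\max\{0,-s\}\big),\qquad M_1=s^++\sup(J_B-s).
\end{gather*}

\begin{theorem}\label{thm:sharp}
Assume \eqref{standing} and let $s\in C^{\log}_{\rm loc}$, $K,L\in\Nz$, $d>1$, $M>0$.
\begin{enumerate}
\item[(i)] Synthesis holds in $\As$ for $(K,L,d)$-atoms if and only if $K>s^+$ and $L>L_0$.
\item[(ii)] Synthesis holds for $(K,L,M)$-molecules if $K>s^+$, $L>L_0$, $M>M_0$ and $M>M_1$. It holds only if $K>s^+$, $L>L_0$, $M>M_0$ and $M\ge M_1$.
\end{enumerate}
Under the sufficient conditions, the conclusions of Theorem~\ref{thm:main} and Corollary~\ref{cor:char} hold for the respective class.
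\end{theorem}

\begin{proof}[Proof of the sufficiency]
It is enough to treat molecules. Let $J=\min\{J_A^+,\,s+L_0+n\}$, which is uniformly continuous and at least $J_A$ a.e. Since $M_0=\max\{J_A^+,L_0+n\}$, conditions \eqref{H1} and \eqref{H2} hold for small $\ve$. We may also assume $M\ge J_A^++2\ve$ and $M\ge M_1+\ve$.

Choose $\delta\le1$ with $|s(x)-s(y)|\le\ve/2$ for $|x-y|\le\delta$. For such $x,y$,
\[
2^{j(s(x)-s(y))}\lesssim(1+2^j|x-y|)^\ve .
\]
Indeed, the left side is bounded when $|x-y|\le2^{-j/2}$, and it is at most $2^{j\ve/2}$ in any case. This gives \eqref{H3} through the first term of \eqref{Omega}. If $|x-y|>\delta$, then \eqref{H3} follows through the second term, because $s(x)-s(y)-M\le-J_B(y)-\ve$ and $M\ge J_\infty+\ve$.
\end{proof}

The necessity is proved in Subsection~\ref{ss:nec}. The counterexamples there use only Schwartz functions with vanishing moments of all orders less than $L$, so they also apply to the definition of molecules in \cite{AC}.

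If $M_1\le M_0$, for instance if $s$ is constant, then (ii) is a complete characterization. If $M_1>M_0$, the single value $M=M_1$ remains. Remark~\ref{rem:border} shows that the answer at this value can depend on $q$.

In contrast with the $F$ case, the regularity of $q$ cannot be dropped in the $B$ case.

\begin{theorem}\label{thm:loglog}
Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, non-decreasing and subadditive, with $\omega(0)=0$ and
\[
\limsup_{t\to0}\,\omega(t)\log\log(1/t)=\infty .
\]
There is a bounded $q\in\PP$, constant outside a ball and satisfying $|1/q(x)-1/q(y)|\le\omega(|x-y|)$, with the following property. For all constants $s\in\R$ and $0<p\le\infty$, all $K,L,d$ and every admissible system, synthesis fails in $B^s_{p,\qx}$ for $(K,L,d)$-atoms.
\end{theorem}

The proof is in Subsection~\ref{ss:loglog}.

\section{Proofs and comments}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:convF}}\label{ss:convF}
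For a cube $Q$ of a dyadic grid, $Q^{(k)}$ denotes its $k$-th ancestor. We write $v(Q)=\int_Qv$ and $\langle g\rangle_Q=v(Q)^{-1}\int_Qgv$. The following lemma says that a bounded function can seldom be much smaller on a cube than on its ancestor.

\begin{lemma}\label{lem:entropy}
Let $v>0$ be locally integrable, $0\le g\le1$ measurable and $k\ge1$. If $\mathcal F$ is a family of cubes of one dyadic grid, with sides at most $1$, then
\[
\sum_{Q\in\mathcal F}v(Q)\big(\langle g\rangle_{Q^{(k)}}-2\langle g\rangle_Q\big)_+\le2k\,v\Big(\bigcup\mathcal F\Big).
\]
\end{lemma}

\begin{proof}
Grouping the cubes under the maximal ones, we may assume that $\mathcal F$ consists of all dyadic subcubes of some $Q_0$. Let $g_i$ be the function on $Q_0$ which equals $\langle g\rangle_Q$ on each subcube $Q$ of the $i$-th generation. The generations $0\le i<k$ contribute at most $k\,v(Q_0)$.

Let $D(a,b)=a\log(a/b)-a+b\ge0$, with $D(0,b)=b$. Since $a\log(a/b)\ge-b/e$, we have $(b-2a)_+\le2D(a,b)$. For $i\ge k$ the function $g_{i-k}$ is a conditional expectation of $g_i$ with respect to $v\,dx$, so
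\[
\int_{Q_0}D(g_i,g_{i-k})\,v=I_i-I_{i-k},\qquad I_i:=\int_{Q_0}(g_i\log g_i)\,v\in[-v(Q_0)/e,\,0].
\]
The sum over $i\ge k$ telescopes and is at most $k\,v(Q_0)/e$. The total is therefore at most $(1+2/e)k\,v(Q_0)$.
\end{proof}

\emph{Step 1}: Linearization. By monotone convergence we may assume that only finitely many $c_{jm}$ are non-zero. At the cost of a factor $2$ we may assume that these are integer powers of $2$. Let $\eta_j$ be $\eta_{j,R}$ normalized to have integral $1$, and let $G(x)=\nm{(f_j(x))}{\ell_{q(x)}}$. For $t>0$ define
\[
g_t(x)=\begin{cases}1&\text{if }t>G(x),\\ (t/G(x))^{q(x)-1}&\text{if }t\le G(x),\ q(x)<\infty,\\ 0&\text{if }t\le G(x),\ q(x)=\infty.\end{cases}
\]
Then $0\le g_t\le1$ and $g_t$ is non-decreasing in $t$. Put $\Phi(x,t)=tg_t(x)$ and $\Phi(x,0)=0$. For all $b_j\ge0$,
\begin{equation}\label{lin}
\sum_j\Phi(x,f_j(x))\le G(x),\qquad\nm{(b_j)}{\ell_{q(x)}}\le G(x)+\sum_j\Phi(x,b_j).
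\end{equation}
The first inequality is immediate from the definition of $G$. For the second, estimate the terms $b_j>G$ by their sum. The remaining terms have norm at most $G$ if $q=\infty$ or $G=0$. Otherwise their norm is $GS^{1/q}\le G+GS$, where $S=\sum(b_j/G)^q$.

Take $b_j=\frac12\eta_j*f_j(x)$. The set $\{y:f_j(y)\ge b_j\}$ contributes at least $b_j$ to the integral $\eta_j*f_j(x)$. The monotonicity of $g_t$ therefore gives
\[
\Phi(x,b_j)\le\int\eta_j(x-y)\,\Phi(x,f_j(y))\,dy .
\]
Write $c_Q=c_{jm}$ for $Q=Q_{jm}$. For $y\in Q$ we have $\eta_j(\cdot-y)\lesssim\sum_{k\ge0}2^{-k(R-n)}|2^kQ|^{-1}\chi_{2^kQ}$. By \eqref{lin}, the left-hand side of (i) is thus
\begin{equation}\label{Sk}
\lesssim\int Gv+\sum_{k\ge0}2^{-k(R-n)}S_k,\qquad S_k:=\sum_{Q:\,c_Q>0}c_Q\frac{|Q|}{|2^kQ|}\int_{2^kQ}g_{c_Q}v .
\end{equation}

\emph{Step 2}: Estimate of $S_k$. There are $2^n$ dyadic grids such that every cube lies in a cube of one of them with at most $6$ times its side (the one-third trick; see \cite{HP}). So for $Q=Q_{jm}$ we can pick one of these grids and a cube $P\supset2^kQ$ in it with side $2^{k+3-j}$. Let $Q'$ be the cube of the same grid with side $2^{-j-1}$ which contains $x_{jm}$. Then $Q'\subset Q$, $P=(Q')^{(k+4)}$, and the map $Q\mapsto Q'$ is injective.

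The $A_1$ condition gives $v(P)/|P|\le[v]\,v(Q')/|Q'|$. Hence, for $0\le g\le1$,
\[
\frac{|Q|}{|2^kQ|}\int_{2^kQ}gv\lesssim[v]\,v(Q')\langle g\rangle_P\le[v]\Big(2\int_Qgv+v(Q')\big(\langle g\rangle_P-2\langle g\rangle_{Q'}\big)_+\Big).
\]
For fixed $t=2^i$, $i\in\Z$, all cubes with $c_Q=t$ lie in $\{G\ge t\}$. We apply Lemma~\ref{lem:entropy} to $g_t$ and these cubes, in each grid, then multiply by $t$ and sum. Using \eqref{lin} once more we get
\[
S_k\lesssim[v]\int\sum_j\Phi(x,f_j(x))\,v(x)\,dx+[v](k+4)\sum_{i\in\Z}2^iv(\{G\ge2^i\})\lesssim[v](k+1)\int Gv .
\]
Since $R>n$ and $[v]\ge1$, (i) follows from \eqref{Sk}.

\emph{Step 3}: Proof of (ii). We extrapolate by the Rubio de Francia algorithm, as in \cite{CFMP}. Since $p^+<\infty$, the operator $\mathcal M$ has finite norm $C$ on $L_{p'(\cdot)}$. Given $h\ge0$ of norm $1$ in this space, let $v=\sum_{k\ge0}(2C)^{-k}\mathcal M^kh$. Then $v\ge h$, $\nm v{L_{p'(\cdot)}}\le2$ and $\mathcal Mv\le2Cv$. By (i),
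\[
\int\nm{(\eta_{j,R}*f_j(x))}{\ell_{q(x)}}\,h(x)\,dx\lesssim\int Gv\lesssim\nm G{L_\px}.
\]
Now take the supremum over $h$.\hfill$\square$

\subsection{Proof of Proposition~\ref{pro:peetre}}\label{ss:peetre}
Write $u_j=\varphi_j*f$ and $u_j^*(x)=\sup_y|u_j(y)|(1+2^j|x-y|)^{-\tau}$. We compare $u_j$ with its minima over smaller cubes, a device of Frazier and Jawerth \cite[Appendix~A]{FJ90}.

\emph{Step 1}: We have $u_j=2^{jn}\kappa(2^j\cdot)*u_j$ for a fixed $\kappa\in\cS$, so $|\nabla u_j|\le C_\tau2^ju_j^*$. For $l\ge1$ let $b_{jm}$ be the minimum of $|u_j|$ on $Q_{j+l,m}$. On this cube $|u_j|\le b_{jm}+C'_\tau2^{-l}u_j^*$. Also $u_j^*(y)\le(1+2^j|x-y|)^\tau u_j^*(x)$. If $u_j^*$ is finite and $l=l(\tau,n)$ is large, we can absorb the error and obtain
\begin{equation}\label{min}
u_j^*(x)\lesssim\sup_mb_{jm}(1+2^j|x-x_{j+l,m}|)^{-\tau}.
\end{equation}

To see that $u_j^*$ is finite, note that $u_j$ has polynomial growth. So \eqref{min} is valid with some large $\tau'\ge\alpha$ in place of $\tau$ and $l'=l(\tau',n)$ in place of $l$. From $w_ju_j\in L_\px$ and \eqref{cube}, the corresponding minima are $O((1+|x_{j+l',m}|)^\alpha)$. It follows that $u_j(x)=O((1+|x|)^\alpha)$, with a constant depending on $j$ and $f$. As $\tau>\alpha$, $u_j^*$ is finite and \eqref{min} holds.

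\emph{Step 2}: Put $h_{j+l}=\sum_mb_{jm}w_j(x_{j+l,m})\chi_{j+l,m}$ and $h_i=0$ for $i<l$. This is a step sequence, and $h_{j+l}\lesssim w_j|u_j|$. By \eqref{min},
\[
(w_ju_j^*)^{r_0}\lesssim\eta_{j+l,R}*h_{j+l}^{r_0},\qquad R=(\tau-\alpha)r_0>n .
\]
Theorem~\ref{thm:convF} or~\ref{thm:convB}, with the exponents $p/r_0$ and $q/r_0$, yields $\nm{(w_ju_j^*)}X\lesssim\nm f\A$.

\emph{Step 3}: Take a smooth dyadic partition of unity whose $i$-th member is supported where $\hat\varphi_i\ne0$, and divide that member by $\hat\varphi_i$. This gives $\psi_j=\sum_{|i-j|\le c}\kappa_{ij}*\varphi_i$ with $|\kappa_{ij}|\lesssim\eta_{j,\tau+n+1}$. So the supremum in the proposition is $\lesssim\sum_{|i-j|\le c}u_i^*$. Since $w_i\approx w_j$ for such $i$, Step~2 and \eqref{hardy} finish the proof.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:main}
We need two lemmas.

\begin{lemma}\label{lem:kernel}
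Let $\ve>0$, let $f_\nu=\sum_mc_{\nu m}\chi_{\nu m}$ be a step sequence, and let $T_\nu=\sum_mc_{\nu m}\Omega_\nu^\ve(\cdot,x_{\nu m})$. Then $\nm{(T_\nu)}X\lesssim\nm{(f_\nu)}X$.
\end{lemma}

\begin{proof}
\emph{Step 1}: The second term of \eqref{Omega}. Since $J_B\in C^{\log}_{\rm loc}$, its contribution is $\approx2^{-\nu\ve}V_\nu$, where
\[
V_\nu(x)=\int2^{\nu(n-J_B(z))}f_\nu(z)(1+|x-z|)^{-J_\infty-\ve}dz .
\]
We claim that
\begin{equation}\label{local}
\int_{Q_{0u}}2^{\nu(n-J_B)}f_\nu\lesssim\nm{f_\nu\chi_{0u}}{L_\px},\qquad u\in\Zn .
\end{equation}
By homogeneity, suppose that the right side equals $1$. The cube $Q_{0u}$ is a union of cubes of side $2^{-\nu-1}$ on which $f_\nu$ is a.e.\ constant, so \eqref{cube} gives $f_\nu\lesssim2^{\nu n/p}$ on $Q_{0u}$. Where $p<1$, the integrand equals $f_\nu^p(2^{-\nu n/p}f_\nu)^{1-p}\lesssim f_\nu^p$. Where $p\ge1$, it equals $f_\nu\le1+f_\nu^p$. Integration gives \eqref{local}.

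Consequently $\sup_{Q_{0u}}V_\nu\lesssim\sum_{u'}(1+|u-u'|)^{-J_\infty-\ve}\nm{f_\nu\chi_{0u'}}{L_\px}$. The kernel here belongs to $\ell_{\min\{1,p_\infty\}}(\Zn)$, so Lemma~\ref{lem:ltg} yields
\begin{equation}\label{far}
\nm{V_\nu}{L_\px}\lesssim\nm{f_\nu}{L_\px}.
\end{equation}
By \eqref{squeeze}, $\nm{(2^{-\nu\ve}V_\nu)}X\lesssim\nm{(f_\nu)}X$.

\emph{Step 2}: The first term of \eqref{Omega}. Choose $\delta\le1$ such that $|J(x)-J(y)|\le\ve/4$ for $|x-y|\le\delta$. If $|x-y|>\delta$ or $\sqrt n\,2^{-\nu}>\delta$, the first term is bounded by a multiple of the second, since $J\ge J_B$. We may therefore keep only the summands with $|x-x_{\nu m}|\le\delta$ and $\sqrt n\,2^{-\nu}\le\delta$. Call their sum $T'_\nu$.

After splitting the indices into finitely many classes, we may assume that $a\le J(x_{\nu m})\le a+\ve/4$ whenever $c_{\nu m}\neq0$, for some number $a\ge n$. Let $E$ be the union of the closed balls of radius $\delta$ centred at these $x_{\nu m}$. All $f_\nu$ and $T'_\nu$ vanish outside $E$.

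Put $r=n/(a+\ve/2)<1$ and $R=r(a+\ve)>n$. On $E$ we have $J\le n/r$. Hence $p\ge r$ a.e.\ on $E$, and in the $F$ case also $q\ge r$ a.e.\ on $E$. Moreover,
\[
(T'_\nu)^r\le\chi_E\sum_mc_{\nu m}^r(1+2^\nu|\cdot-x_{\nu m}|)^{-R}\lesssim\chi_E\,(\eta_{\nu,R}*f_\nu^r).
\]
Apply Theorem~\ref{thm:convF} with the exponents $\max\{1,p/r\}\in\PPlog$ and $\max\{1,q/r\}$, or Theorem~\ref{thm:convB} with $\max\{1,p/r\}$ and $q/r$. On $E$ these exponents agree with $p/r$ and $q/r$, so $\nm{(T'_\nu)}X\lesssim\nm{(f_\nu)}X$.
\end{proof}

The next lemma is a variant of \cite[Lemma~3.3]{FJ85} in which no decay is lost.

\begin{lemma}\label{lem:mol}
Let $M>n$ and $0\le\Lambda<\min\{L+n,M\}$. Let $a$ be a $(K,L,M)$-molecule for $Q_{\nu m}$ and $y=x_{\nu m}$. For $\phi\in\cS$ and $0\le j\le\nu$,
\[
|2^{jn}\phi(2^j\cdot)*a(x)|\le C(\phi)\,2^{-(\nu-j)\Lambda}(1+2^j|x-y|)^{-M},
\]
where $C(\phi)$ is a continuous seminorm on $\cS$. For $j>\nu$,
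\[
|\varphi_j*a(x)|\lesssim2^{-(j-\nu)K}(1+2^\nu|x-y|)^{-M}.
\]
\end{lemma}

\begin{proof}
The first estimate is clear if $j=\nu$. Otherwise rescale and translate so that $j=0$ and $y=0$, and put $k=\nu-j$. Thus $|a(z)|\le(1+2^k|z|)^{-M}$. The moments of order less than $L'=\min\{L,\lceil M-n\rceil\}$ vanish, and $L'-1<M-n$, $\Lambda<L'+n$. Let $T$ be the Taylor polynomial of degree less than $L'$ of $z\mapsto\phi(x-z)$ at $0$, with $T=0$ if $L'=0$. Then $\phi*a(x)=\int(\phi(x-z)-T(z))\,a(z)\,dz$.

For $|z|\le1$ the integrand is $\lesssim(1+|x|)^{-M}|z|^{L'}(2^k|z|)^{-\Lambda}$. For $|z|>1$ it is
\[
\lesssim2^{-kM}|z|^{-M}\big(|\phi(x-z)|+|z|^{L'-1}(1+|x|)^{-M}\big).
\]
Both integrals are $\lesssim2^{-k\Lambda}(1+|x|)^{-M}$.

For the second estimate, subtract from $a(x-z)$ its Taylor polynomial in $z$ of degree less than $K$, which $\varphi_j$ annihilates. The remainder is $\lesssim(2^\nu|z|)^K(1+2^\nu|z|)^M(1+2^\nu|x-y|)^{-M}$. Integrate this against $|\varphi_j(z)|$.
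\end{proof}

We now prove the theorem. We may assume $\ve\le1$. Let $\Lambda=\min\{L+n,M\}-\ve/2$ and
\[
\kappa_{j\nu}(x,y)=\begin{cases}2^{-(\nu-j)\Lambda}(1+2^j|x-y|)^{-M},&j\le\nu,\\2^{-(j-\nu)K}(1+2^\nu|x-y|)^{-M},&j>\nu.\end{cases}
\]

\emph{Step 1}: We claim that
\begin{equation}\label{key}
w_j(x)\,\kappa_{j\nu}(x,y)\lesssim2^{-|j-\nu|\ve/4}\,w_\nu(y)\,\Omega_\nu^{\ve/4}(x,y).
\end{equation}
For $j>\nu$ this follows from \eqref{H1} at the point $x$ and then \eqref{H3} at level $\nu$. For $j\le\nu$, use \eqref{H3} at level $j$ and then \eqref{H2} at the point $y$. This bounds the left side by a multiple of $w_\nu(y)2^{-(\nu-j)(J(y)+\ve/2)}\Omega_j^\ve(x,y)$. Finally,
\[
2^{-(\nu-j)(J(y)+\ve/4)}\,\Omega_j^{\ve}(x,y)\le\Omega_\nu^{\ve/4}(x,y),
\]
since $1+2^\nu|x-y|\le2^{\nu-j}(1+2^j|x-y|)$ and $J\ge J_B$.

\emph{Step 2}: Let $H_j(x)=\sum_{\nu,m}|\lambda_{\nu m}|\kappa_{j\nu}(x,x_{\nu m})$. By \eqref{key}, \eqref{hardy} and Lemma~\ref{lem:kernel} with $c_{\nu m}=|\lambda_{\nu m}|w_\nu(x_{\nu m})$,
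\[
\nm{(w_jH_j)}X\lesssim\nm\lambda\as .
\]
On $Q_{00}$ we have $w_0H_0\approx w_0(0)H_0(0)$, so $H_0(0)<\infty$. By Lemma~\ref{lem:mol} with $j=0$,
\[
\sum_{\nu,m}|\lambda_{\nu m}\langle a_{\nu m},\phi\rangle|\le C(\phi(-\cdot))\,H_0(0),\qquad\phi\in\cS .
\]
So the series converges unconditionally to some $g\in\cS'$. Then $\varphi_j*g=\sum\lambda_{\nu m}\varphi_j*a_{\nu m}$ pointwise, and Lemma~\ref{lem:mol} gives $|\varphi_j*g|\lesssim H_j$. This proves \eqref{synth}.\hfill$\square$

\subsection{Proof of the necessity in Theorem~\ref{thm:sharp}}\label{ss:nec}
Assume that synthesis holds for the atoms or molecules in question. Synthesis for molecules implies synthesis for atoms, so the conditions on $K$ and $L$ need only be proved for atoms. By a \emph{block} we mean an atom or molecule of the given class which lies in $\cS$ and has vanishing moments of all orders less than $L$, also at level $0$. In this subsection $\psi_j=2^{jn}\psi(2^j\cdot)$ for all $j\ge0$.

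Let $\Gamma\subset\R^3$ be the closure of the set of triples $(s(x),1/p(x),1/q(x))$, where $x$ runs over the Lebesgue points of $1/q$. This set is compact. We first freeze the exponents.

\begin{lemma}\label{lem:freeze}
Let $(s_0,1/p_0,1/q_0)\in\Gamma$ and $\hat\psi\in C_c^\infty(\Rn\setminus\{0\})$. For all finite sums of blocks $g=\sum\lambda_{\nu m}a_{\nu m}$,
\begin{equation}\label{frozen}
\nm{(2^{js_0}\psi_j*g)_j}{X_{p_0,q_0}}\le C_\psi\Nm{\Big(2^{\nu s_0}\sum_m|\lambda_{\nu m}|\chi_{\nu m}\Big)_\nu}{X_{p_0,q_0}} .
\end{equation}
\end{lemma}

\begin{proof}
Fix $g$. Put $H'_j=\sum_m|\lambda_{jm}|\chi_{jm}$, and take $\rho$ so large that $H'_j$ is supported in $B(0,\rho)$ and vanishes for $j>\rho$. Let $H_j=\chi_{B(0,\rho)}\psi_j*g$ for $j\le\rho$ and $H_j=0$ otherwise.

Let $x_0$ be a Lebesgue point of $1/q$. For $t\in\mathbb N$ choose $z_t\in\Zn$ with $|z_t-2^tx_0|\le\sqrt n$. The function $g(2^t\cdot-z_t)$ is a sum of blocks at the levels $\nu+t$, with the same coefficients. Synthesis and Proposition~\ref{pro:peetre} give
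\[
\nm{(2^{(j+t)s(\cdot)}H_j(2^t\cdot-z_t))}X\le C\,\nm{(2^{(j+t)s(\cdot)}H'_j(2^t\cdot-z_t))}X .
\]
For large $t$ all these functions live in $B(x_0,2^{-t/2})$, and $j\le\rho\le t$. There $2^{(j+t)s(x)}\approx2^{(j+t)s(x_0)}$ and $2^{tn/p(x)}\approx2^{tn/p(x_0)}$, with constants depending only on $n$ and the $\log$-H\"older constants. Multiply the inequality by $2^{t(n/p(x_0)-s(x_0))}$ and substitute $u=2^tx-z_t$ in the modulars. This gives
\[
\nm{(2^{js(x_0)}H_j)}{X_{p_t,q_t}}\le C'\,\nm{(2^{js(x_0)}H'_j)}{X_{p_t,q_t}},
\]
where $p_t(u)=p(2^{-t}(u+z_t))$, $q_t$ is defined likewise, and $C'$ is independent of $g$, $\rho$ and $x_0$.

As $t\to\infty$, $1/p_t\to1/p(x_0)$ uniformly on $B(0,\rho)$. Also $1/q_t\to1/q(x_0)$ in measure there, and uniformly in the $B$ case. We are dealing with finitely many bounded functions with bounded support, so both quasi-norms converge to those with the constant exponents $p(x_0),q(x_0)$. In the $F$ case this is dominated convergence for the modular. In the $B$ case, squeeze $q_t$ between constants and use the convergence of the $L_{p_t(\cdot)}$ quasi-norms of the single entries. The same continuity extends the resulting inequality to all of $\Gamma$. Finally let $\rho\to\infty$.
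\end{proof}

We shall also use random signs. Let $p,q$ be constant and $r=\min\{1,p,q\}$. For finitely many $U^i\in X_{p,q}$,
\begin{equation}\label{signs}
\nm{\max_i|U^i|}{X_{p,q}}\le2^{1/r}\max_{\pm}\Nm{\sum_i\pm U^i}{X_{p,q}} .
\end{equation}
Indeed, at each point $|\sum\pm U^i|\ge\max|U^i|$ for at least half of the choices of signs. Take $r$-th powers, average over the signs, and use the triangle inequality in $X_{p/r,q/r}$.

In Steps 1--6 we fix a point of $\Gamma$ and drop the subscript $0$, so that $s,p,q$ and $J_A$ are constants. We shall deduce from \eqref{frozen} that
\begin{equation}\label{goal}
\begin{aligned}
&K>s\quad\text{and}\quad L+n+s>J_A&&\text{for atoms},\\
&M>J_A\quad\text{and}\quad M+s>J_A&&\text{for molecules}.
\end{aligned}
\end{equation}
Since $\Gamma$ is compact, this gives $K>s^+$, $L>L_0$ and $M>M_0$.

\emph{Step 1}: Auxiliary functions. Fix $\theta\in C_c^\infty$ supported in $dQ_{00}$ with $\sum_m\theta(\cdot-m)=1$, so that $\int\theta=1$. (For molecules take $d=2$.) Fix a ball $B_0$ on which $|\theta|\ge c>0$. Let $\hat\Psi\ge0$ be smooth, supported in $B(e_1,\frac14)$ and equal to $1$ on $B(e_1,\frac16)$. Note that $\Psi(0)>0$.

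For $N\in\mathbb N$ and $0\le k\le N$ consider the Riesz products
\[
\Pi_k(u)=\prod_{i=1}^k\big(1+\ii N^{-1/2}\cos8^iu\big),\qquad u\in\R .
\]
They satisfy $1\le|\Pi_k|\le2$. The frequencies of $\Pi_k-\Pi_{k-1}=\ii N^{-1/2}\cos(8^ku)\,\Pi_{k-1}$ have moduli in $8^k(\frac67,\frac87)$. So for $j=t+3k$ with $1\le k\le N$, convolution with $\Psi_j$ maps $\Pi_N(2^tx_1)$ to $\frac\ii2N^{-1/2}e^{\ii2^jx_1}\Pi_{k-1}(2^tx_1)$. Put $Y_t(x)=\theta(x)(\Pi_N(2^tx_1)-1)$. For bounded $h$ we have $\Psi_j*(\theta h)-\theta\,\Psi_j*h=O(2^{-j}\sup|h|)$. Hence, for $t$ large in terms of $N$,
\begin{equation}\label{riesz}
|\Psi_j*Y_t|\gtrsim N^{-1/2}\quad\text{on }B_0,\qquad j=t+3,\ t+6,\ \dots,\ t+3N .
\end{equation}

Next we define a function $b$ and a number $\Lambda$. For atoms, let $b=\partial_1^L\theta$, $\Lambda=L+n$ and $\mu(\xi)=(\ii\xi_1)^L$. For molecules, let $\Lambda=M$, $\mu(\xi)=|\xi|^{M-n}$ and
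\[
b=\sum_{k\ge0}2^{-kM}\kappa(2^{-k}\cdot),\qquad\hat\kappa=\mu\vartheta,
\]
where $\vartheta\in C_c^\infty(\Rn\setminus\{0\})$ and $\sum_{k\ge0}\vartheta(2^k\xi)=1$ for $0<|\xi|\le1$. The partial sums of this series are uniformly bounded multiples of blocks, because $\sum_k2^{-kM}(1+2^{-k}|x|)^{-M-1}\lesssim(1+|x|)^{-M}$. For finite $\lambda$, only finitely many of its terms affect the left side of \eqref{frozen}. So in both cases \eqref{frozen} may be used with $b_{\nu m}=b(2^\nu\cdot-m)$ in place of $a_{\nu m}$.

In both cases $2^{k(\Lambda-n)}\hat b(2^{-k}\xi)\to\mu(\xi)$ smoothly near the support of $\hat\Psi$ as $k\to\infty$. With $\hat\psi=\hat\Psi/\mu$ this gives
\begin{equation}\label{block}
\psi_j*b_{\nu m}(x)=2^{-(\nu-j)\Lambda}\,\Psi^{(\nu-j)}\big(2^j(x-x_{\nu m})\big),\qquad\Psi^{(k)}\to\Psi\ \text{ in }\cS .
\end{equation}

Finally, fix $\zeta\in\cS$ with $\zeta\ge0$, $\zeta(0)>0$ and $\hat\zeta$ supported in $B(0,\frac16)$. For molecules and $\rho\ge1$ put
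\[
h_\rho=\zeta*\big((1+|\cdot|)^{-M}\chi_{B(0,\rho)}\big),\qquad b^\rho=e^{\ii x_1}h_\rho .
\]
The $b^\rho$ are uniformly bounded multiples of blocks for $Q_{00}$. They satisfy $\Psi*b^\rho=b^\rho$, and $h_\rho\gtrsim(1+|x|)^{-M}$ on $B(0,\rho)$.

\emph{Step 2}: $K>s$. Suppose $K\le s$. Let $Z$ be the trigonometric polynomial with mean zero and $Z^{(K+L)}=\Pi_N-1$. Its derivatives up to order $K+L$ are bounded independently of $N$. For $t\ge N$ put
\[
H(x)=2^{-t(K+L)}\theta(x)Z(2^tx_1),\qquad g=\partial_1^LH=\frac1N\sum_{\nu=0}^{N-1}\sum_m\partial_1^L\big(H\,\theta(2^\nu\cdot-m)\big).
\]
For $\nu\le t$ and $|\gamma|\le K+L$ we have $|D^\gamma H|\lesssim2^{-\nu(K+L-|\gamma|)}$. So each summand is $C2^{-\nu K}$ times a block, and it vanishes unless $|x_{\nu m}|\lesssim1$. The right side of \eqref{frozen} is therefore $\lesssim N^{1/q-1}2^{t(s-K)}$.

In this step take $\hat\psi=(\ii\xi_1)^K\hat\Psi$. Then $2^{jK}\psi_j*g=\Psi_j*\partial_1^{K+L}H=\Psi_j*Y_t+O(2^{-t})$. By \eqref{riesz}, for large $t$ the left side of \eqref{frozen} is $\gtrsim N^{1/q-1/2}2^{t(s-K)}$. This is impossible for large $N$.

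\emph{Step 3}: $\Lambda+s>n$. Suppose $\beta:=\Lambda+s-n\le0$. Fix $N$, and fix $t$ for which \eqref{riesz} holds. For $T\ge t+3N$ let
\[
g=\frac1N\sum_{\nu=T+1}^{T+N}\sum_m2^{\nu(\Lambda-n)}Y_t(x_{\nu m})\,b_{\nu m}.
\]
The right side of \eqref{frozen} is $\lesssim N^{1/q-1}2^{T\beta}$. By \eqref{block} and the convergence of Riemann sums, $\psi_j*g\to2^{j(\Lambda-n)}\Psi_j*Y_t$ uniformly as $T\to\infty$, for each $j$. So for large $T$ the left side is $\gtrsim N^{1/q-1/2}2^{(t+3N)\beta}$. Again this is impossible for large $N$.

\emph{Step 4}: $\Lambda+s>n/p$. Suppose $\beta:=\Lambda+s-n/p\le0$. Let $\bar q=q$ in the $B$ case and $\bar q=p$ in the $F$ case. For $T\ge N$ let
\[
g=\frac1N\sum_{\nu=T+1}^{T+N}2^{\nu\Lambda}\,b_{\nu,2e_1}.
\]
The cubes $Q_{\nu,2e_1}$ are pairwise disjoint, so the right side of \eqref{frozen} is $\lesssim N^{1/\bar q-1}2^{T\beta}$. By \eqref{block}, $\psi_j*g\to2^{j\Lambda}\Psi(2^j\cdot)$ uniformly as $T\to\infty$. Choose a ball $B_1$ on which $|\Psi|\ge c>0$ and whose dilates $2^{-j}B_1$ are pairwise disjoint. Using the levels $1\le j\le N$ on these dilates, we find that the left side is $\gtrsim N^{1/\bar q}2^{N\beta}$ for large $T$. This is impossible for large $N$.

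\emph{Step 5}: $M>n/p$ and $M>n$. Use \eqref{frozen} with $\psi=\Psi$ and keep only $j=0$. The choice $g=b^\rho$ shows that $\nm{h_\rho}{L_p}$ is bounded in $\rho$, so $M>n/p$. The choice
\[
g=\sum_{|m|\le\rho}e^{\ii m_1}b^\rho(\cdot-m)=e^{\ii x_1}\sum_{|m|\le\rho}h_\rho(\cdot-m)
\]
has right side $\approx\rho^{n/p}$. For large $\rho$ we have $|g|\gtrsim\int_{|y|<\rho/2}(1+|y|)^{-M}dy$ on $B(0,\rho/4)$. So this integral is bounded in $\rho$, and $M>n$.

\emph{Step 6}: In the $F$ case with $q<p$, we have $M>n/q$ and $\Lambda+s>n/q$. The idea of using many independent sparse levels comes from Christ and Seeger \cite{CS}. Let $\rho=2^l$, $N=\rho^n$ and $\nu_i=i(l+1)$ for $1\le i\le N$. Put
\begin{equation}\label{lattice}
\lambda_{\nu_im}=2^{-\nu_is}\qquad\text{if }m\in\rho\Zn\text{ and }x_{\nu_im}\in[0,1]^n,
\end{equation}
and let all other coefficients be $0$.

Let $E=\rho\Zn+Q_{00}$. The function $\chi_E(2^{\nu_i}\cdot)$ is a.e.\ constant on the standard dyadic cubes of side $2^{-\nu_i-1}$, and the next such function has period $2^{-\nu_i-1}$ in each variable. So on $[0,1]^n$ and its integer translates these functions are independent, each with mean $1/N$. Hence
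\[
\int_{[-1,2]^n}\exp\Big(\sum_i\chi_E(2^{\nu_i}x)\Big)dx=3^n\Big(1+\frac{e-1}N\Big)^N\lesssim1,
\]
and the right side of \eqref{frozen} is bounded independently of $l$. By \eqref{signs} and H\"older's inequality,
\begin{equation}\label{sum}
\sum_j\int_{[0,1]^n}\max_{\nu,m}\big|2^{js}\lambda_{\nu m}\,\psi_j*a_{\nu m}\big|^q\,dx\lesssim1 .
\end{equation}

First take $a_{\nu m}=b^\rho(2^\nu\cdot-m)$ and $\psi=\Psi$. Each level $j=\nu_i$ contributes $\gtrsim\rho^{-n}\int_{|y|<\rho/2}(1+|y|)^{-Mq}dy$ to \eqref{sum}. There are $\rho^n$ such levels, so the integral is bounded in $\rho$ and $Mq>n$.

Next take $a_{\nu m}=b_{\nu m}$ and $\psi$ as in \eqref{block}. There are $k_0$ and $0<c\le\frac12$ such that $|\Psi^{(k)}|\ge c$ on $B(0,c)$ for $k\ge k_0$. The levels $j=\nu_i-k$ with $k_0\le k\le l$ are all distinct. At such a level the integrand in \eqref{sum} is $\gtrsim2^{-k(\Lambda+s)q}$ wherever $\dist(2^{\nu_i}x,\rho\Zn)<c2^k$. This is a subset of $[0,1]^n$ of measure $\approx2^{kn}\rho^{-n}$. Summing over $i$ and $k$ gives
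\[
\sum_{k=k_0}^l2^{k(n-(\Lambda+s)q)}\lesssim1\qquad\text{for all }l .
\]
Thus $(\Lambda+s)q>n$. Steps 2--6 together prove \eqref{goal}.

\emph{Step 7}: $M\ge M_1$. We return to the variable exponents. Fix $x_0,y_0\in\Rn$ and put
\begin{equation}\label{tail}
a^j(x)=c\,2^{-jM}e^{\ii2^jx_1}\zeta(x-x_0).
\end{equation}
For a small $c>0$ independent of $j$, this is a block for every $Q_{jm}\subset B(y_0,1)$. Since $\Psi_j*a^j=a^j$, Proposition~\ref{pro:peetre} gives $\nm{a^j}\As\gtrsim2^{j(s(x_0)-M-\ve)}$ for each $\ve>0$.

Use $a^j$ for a single cube containing $y_0$. By \eqref{cube}, synthesis gives $2^{j(s(x_0)-M-\ve)}\lesssim2^{j(s(y_0)-n/p(y_0))}$. Now use it, with coefficients $1$, for all cubes $Q_{jm}$ inside a small ball around $y_0$. There are $\approx2^{jn}$ of them, and we get $2^{j(n+s(x_0)-M-\ve)}\lesssim2^{j(s(y_0)+\ve)}$. Letting $j\to\infty$ and then $\ve\to0$, we obtain $M\ge s(x_0)+J_B(y_0)-s(y_0)$. As $x_0$ and $y_0$ are arbitrary, $M\ge M_1$.\hfill$\square$

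\begin{remark}\label{rem:border}
Let $K>s^+$, $L>L_0$ and $M=M_1>M_0$. In the $B$ case with constant $q$, synthesis holds. Indeed, the factor $2^{-j\ve}$ in \eqref{Omega} was needed only to pass from \eqref{far} to an estimate in $X$, and for the iterated space $\ell_q(L_\px)$ this passage is immediate. Without that factor, the proof of the sufficiency gives \eqref{H3} also for $M=M_1$.

For variable $q$, synthesis can fail in both scales. Let $p=1$, and let $0\le s\le1$ and $1\le q\le2$ be smooth and constant near infinity. Suppose that $(s,q)=(0,2)$ on a small ball around $y_0$ and $(s,q)=(1,1)$ near $x_0$. Then $M_0=n$ and $M_1=n+1$. Use \eqref{tail} with coefficients $1$ for all cubes in that ball, at $N$ large levels $j$. The coefficients have quasi-norm $\approx N^{1/2}$. If $g$ is the sum, then $2^j|\Psi_j*g|\gtrsim1$ near $x_0$ at each of these levels. So $g$ has quasi-norm $\gtrsim N$.
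\end{remark}

\begin{remark}\label{rem:ad}
Let $s$ and $0<q<\min\{1,p\}$, $p<\infty$, be constant. By \cite{FJ90}, $(D,E,F)$-almost diagonal matrices in the sense of \cite{BHYY} are bounded on $\dot f^s_{p,q}$ if
\[
D>n/q,\qquad E>n/2+s,\qquad F>n/q-n/2-s .
\]
All three conditions are necessary. With our normalization of coefficients, the extremal matrix has the positive entries $\kappa_{j\nu}(x_{jm'},x_{\nu m})$ of Subsection~\ref{ss:main}, with $M=D$, $K=E-n/2$ and $\Lambda=F+n/2$. Its action on \eqref{lattice} obeys the two lower bounds of Step~6, and it makes no difference if the cubes have a corner rather than the centre at $x_{jm}$. This gives the conditions on $D$ and $F$. A sequence with one non-zero entry gives $\sum_{k\ge0}2^{k(s-K)q}<\infty$, which is the condition on $E$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:loglog}}\label{ss:loglog}
Define
\[
\frac1{q(x)}=1+\omega\big(\dist(x,\Rn\setminus B(e_1,1))\big).
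\]
This exponent has the stated regularity. Let $a\ne0$ be a smooth atom for $Q_{0,-e_1}$ with vanishing moments of all orders less than $L$. The function $\varphi*a$ is real analytic and not identically zero, so it does not vanish identically on $B_1=B(e_1,\frac12)$. Put
\[
g=\sum_{j=1}^N\pm2^{j(n/p-s)}a(2^j\cdot).
\]
Since $q=1$ on the cubes $Q_{j,-e_1}$, the coefficients have quasi-norm $N$.

On $2^{-j}B_1$, for $1\le j\le N$, we have $1/q\ge1/q_N:=1+\omega(2^{-N-1})$. Therefore
\[
\nm g{B^s_{p,\qx}}\ge\nm{(\chi_{2^{-j}B_1}2^{js}\varphi_j*g)_{j=1}^N}{\ell_{q_N}(L_p)} .
\]
The $j$-th summand of $g$ alone would give the $j$-th entry the $L_p$ quasi-norm $\nm{\chi_{B_1}\varphi*a}{L_p}>0$. By \eqref{signs}, for some choice of signs the right side is thus $\gtrsim N^{1/q_N}$, with a constant independent of $N$. Synthesis would imply that $N^{\omega(2^{-N-1})}$ is bounded. Since $\omega$ is monotone, this contradicts $\limsup_{t\to0}\omega(t)\log\log(1/t)=\infty$.\hfill$\square$

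\begin{thebibliography}{99}

\bibitem{AC} A. Almeida and A. Caetano, \emph{Atomic and molecular decompositions in variable exponent $2$-microlocal spaces and applications}, J. Funct. Anal. 270 (2016), 1888--1921; arXiv:1508.02364.

\bibitem{AC1} A. Almeida and A. Caetano, \emph{On $2$-microlocal spaces with all exponents variable}, Nonlinear Anal. 135 (2016), 97--119.

\bibitem{AH} A. Almeida and P. H\"ast\"o, \emph{Besov spaces with variable smoothness and integrability}, J. Funct. Anal. 258 (2010), 1628--1655.

\bibitem{BCHYY} F. Bu, Y. Chen, T. Hyt\"onen, D. Yang and W. Yuan, \emph{Real-variable theory of matrix-weighted multi-parameter Besov--Triebel--Lizorkin-type spaces}, arXiv:2603.25137.

\bibitem{BHYY} F. Bu, T. Hyt\"onen, D. Yang and W. Yuan, \emph{Matrix-weighted Besov-type and Triebel--Lizorkin-type spaces II: sharp boundedness of almost diagonal operators}, arXiv:2312.13548.

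\bibitem{CK} A. Caetano and H. Kempka, \emph{Decompositions with atoms and molecules for variable exponent Triebel--Lizorkin--Morrey spaces}, arXiv:1904.03237.

\bibitem{CS} M. Christ and A. Seeger, \emph{Necessary conditions for vector-valued operator inequalities in harmonic analysis}, Proc. London Math. Soc. 93 (2006), 447--473.

\bibitem{CFMP} D. Cruz-Uribe, A. Fiorenza, J. M. Martell and C. P\'erez, \emph{The boundedness of classical operators on variable $L^p$ spaces}, Ann. Acad. Sci. Fenn. Math. 31 (2006), 239--264.

\bibitem{DHHR} L. Diening, P. Harjulehto, P. H\"ast\"o and M. R\r{u}\v{z}i\v{c}ka, \emph{Lebesgue and Sobolev Spaces with Variable Exponents}, Lecture Notes in Math. 2017, Springer, 2011.

\bibitem{DHR} L. Diening, P. H\"ast\"o and S. Roudenko, \emph{Function spaces of variable smoothness and integrability}, J. Funct. Anal. 256 (2009), 1731--1768.

\bibitem{Dri} D. Drihem, \emph{Atomic decomposition of Besov spaces with variable smoothness and integrability}, J. Math. Anal. Appl. 389 (2012), 15--31.

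\bibitem{FJ85} M. Frazier and B. Jawerth, \emph{Decomposition of Besov spaces}, Indiana Univ. Math. J. 34 (1985), 777--799.

\bibitem{FJ90} M. Frazier and B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. 93 (1990), 34--170.

\bibitem{GK} H. F. Gon\c{c}alves and H. Kempka, \emph{Intrinsic atomic characterization of $2$-microlocal spaces with variable exponents on domains}, arXiv:1607.05885.

\bibitem{Has} P. H\"ast\"o, \emph{Local-to-global results in variable exponent spaces}, Math. Res. Lett. 16 (2009), 263--278.

\bibitem{HP} T. Hyt\"onen and C. P\'erez, \emph{Sharp weighted bounds involving $A_\infty$}, Anal. PDE 6 (2013), 777--818.

\bibitem{Kem} H. Kempka, \emph{Atomic, molecular and wavelet decomposition of $2$-microlocal Besov and Triebel--Lizorkin spaces with variable integrability}, Funct. Approx. Comment. Math. 43 (2010), 171--208.

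\bibitem{KV} H. Kempka and J. Vyb\'iral, \emph{Spaces of variable smoothness and integrability: characterizations by local means and ball means of differences}, J. Fourier Anal. Appl. 18 (2012), 852--891.

\bibitem{YYZ} D. Yang, W. Yuan and Z. Zeng, \emph{Matrix-weighted variable Besov spaces}, arXiv:2509.07786.

\bibitem{YZY} D. Yang, C. Zhuo and W. Yuan, \emph{Triebel--Lizorkin-type spaces with variable exponents}, arXiv:1503.04510.

\end{thebibliography}

\end{document}
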